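\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand\pl{\partial}
\newcommand\w{\wedge}
\newcommand\ld{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\CD{\mathcal{D}}
\newcommand\CS{\mathcal{S}}
\newcommand\CA{\mathcal{A}}
\newcommand\CM{\mathcal{M}}
\newcommand\BR{\mathbb{R}}
\newcommand\dd{{\mathrm d}}
\newcommand\sdf{\mathrm{I}\!\mathrm{I}}
\newcommand\bn{\bar\nabla}
\newcommand\bD{\bar\Delta}
\newcommand\op{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title[Dimension-Free Calibrations for Minimal Graphs]{Dimension-Free Calibrations\\for Minimal Graphs over Convex Domains}
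\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F:\CD\subset\BR^n\to\BR^m$ have minimal graph, and let $\ld_1\geq\ld_2\geq\cdots$ be the singular values of $\dd F$. Chen and Lien showed that the Tsai--Wang form calibrates the graph exactly when $\CS(\ld)=\sum_i\ld_i^2/(1+\ld_i^2)\leq1$. For $r$ equal singular values, this restricts the slope to $1/\sqrt{r-1}$.

We remove the dependence on the rank over convex domains. If $\CD$ is bounded and convex and
\[
 \ld_1\leq\frac1{20},
\]
then the graph is calibrated, for all $n$ and $m$. It is the unique area minimizer with its boundary, over the reals, over the integers and modulo two. We also show that $\CS\leq1$ is the exact condition on singular values for the whole class of calibrations that, like the Tsai--Wang form, are invariant under vertical translations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

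The comass of an $n$-form at a point is its largest value on a unit simple $n$-vector. Following Harvey and Lawson \cite{HL}, a closed form with comass at most one is called a calibration, and it calibrates the oriented submanifolds on which it restricts to the volume form. By Stokes' theorem, these submanifolds minimize area.

A minimal graph of codimension one over a convex domain is always calibrated. In higher codimension, Lawson and Osserman \cite{LO} found minimal graphs that are not even stable. On the other hand, sufficiently small pieces of any minimal submanifold minimize area, by Federer \cite{Fed75} and Lawlor--Morgan \cite{LM}. One would therefore like conditions on the first derivative of the graphing map that guarantee minimization.

Let $F:\CD\subset\BR^n\to\BR^m$ be a smooth map whose graph $\Gamma_F$ is minimal. Write $\ld_1\geq\cdots\geq\ld_n\geq0$ for the singular values of $\dd F$ and $r$ for its rank. Tsai and Wang \cite{TW} constructed a closed form $\Theta(F)$ on $\CD\times\BR^m$, and proved that it calibrates $\Gamma_F$ if $\ld_1\ld_2\leq\epsilon/(r-1)$, where $\epsilon$ is an absolute constant. Chen and Lien \cite[Theorem~1.1]{CL} then proved that $\Theta(F)$ has comass one if and only if
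\begin{equation}\label{eq:S}
 \CS(\ld):=\sum_{i=1}^n\frac{\ld_i^2}{1+\ld_i^2}\leq1 .
\end{equation}

The largest slope bound that implies \eqref{eq:S} is $\ld_1\leq1/\sqrt{r-1}$, which tends to zero as the rank grows. Stability shows no such loss: Lee and Wang \cite{LW} proved that $\ld_1\leq1$ makes $\Gamma_F$ stable in every dimension. This raises the question of whether a slope bound \emph{independent of the dimensions} forces $\Gamma_F$ to minimize area. Our main result gives such a bound on every convex domain. Under its hypotheses $F$ extends to a Lipschitz map on $\overline\CD$, and $\pl\Gamma_F$ denotes the graph over $\pl\CD$.

\begin{thm}\label{thm:main}
Let $n,m\geq1$, and let $\CD\subset\BR^n$ be bounded, open and convex. Suppose that $F:\CD\to\BR^m$ is a smooth map with minimal graph, and that $\ld_1\leq\frac1{20}$ on $\CD$.
\begin{enumerate}
\item There is a smooth calibration $\omega$ on $\BR^{n+m}\setminus\pl\Gamma_F$ that calibrates $\Gamma_F$. Its comass is less than one at every point outside $\Gamma_F$.
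\item The graph has strictly smaller mass than any other compactly supported normal current in $\BR^{n+m}$ with the same boundary. The same holds among compactly supported rectifiable chains modulo two.
\end{enumerate}
\end{thm}

Nothing is assumed about the eccentricity or smoothness of $\CD$, or about the second derivatives of the boundary values. For an unbounded convex domain, the theorem applies over each bounded convex subdomain.

When $\ld_1=\cdots=\ld_r=\frac1{20}$, we have $\CS=r/401$. Thus Theorem~\ref{thm:main} reaches outside the region \eqref{eq:S} in every rank $r\geq402$, and it allows $\CS$ to be arbitrarily large. The statement modulo two is not covered by \cite{TW,CL} in any rank.

The theorem does not contain the result of \cite{CL}, which permits one large singular value. We also do not claim that $\frac1{20}$ is optimal. Our argument does not reach $\ld_1\leq1$, nor the area-decreasing condition proposed by Wang in \cite[Conjecture~3.5]{Wang}.

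The second result explains why a new kind of form is needed. Call a form on $\CD\times\BR^m$ \emph{vertically invariant} if it is preserved by the translations of $\BR^m$. The form $\Theta(F)$ has this property. We show that the threshold in \eqref{eq:S} cannot be raised by using any other such form.

\begin{thm}\label{thm:invariant}
Let $\ld_1\geq\cdots\geq\ld_n\geq0$ satisfy $\CS(\ld)>1$, and let $\ep>0$. There are a bounded connected open set $\CD\subset\BR^n$ and a smooth map $F:\CD\to\BR^{2n}$ with minimal graph such that
\begin{itemize}
\item at every point, the singular values of $\dd F$ are within $\ep$ of $\ld_1,\ldots,\ld_n$;
\item no smooth vertically invariant calibration on $\CD\times\BR^{2n}$ calibrates $\Gamma_F$.
\end{itemize}
\end{thm}

Together with \cite{CL}, this shows that an open condition on the singular values guarantees a vertically invariant calibration, for all domains and codimensions, if and only if it implies $\CS\leq1$. The domains in Theorem~\ref{thm:invariant} are not convex. However, Example~\ref{ex:box} shows that the form in Theorem~\ref{thm:main} cannot in general be vertically invariant either.

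The proof of Theorem~\ref{thm:main} follows the scheme of Lawlor's vanishing calibrations for cones \cite{Lawlor}. One pulls back the volume form by an area-nonincreasing retraction, and cuts it off before the retraction degenerates. Our retraction sends $p$ to the point $q\in\Gamma_F$ that minimizes $|p-q|^2/U(q)$, where $U$ is a concave function vanishing on $\pl\CD$. Its Jacobian involves the second fundamental form in only one normal direction at a time, and this quantity admits an estimate free of $n$ and $m$.

Section~\ref{sec:zeta} constructs the concave function, and Section~\ref{sec:curvature} proves the curvature estimate. The retraction is studied in Section~\ref{sec:retraction}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:calibration}, and Theorem~\ref{thm:invariant} in Section~\ref{sec:invariant}.

\section{A Concave Function Associated with a Domain}\label{sec:zeta}

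We write $\bn$ and $\bD$ for the Euclidean gradient and Laplacian. The function below replaces the distance to the boundary, which would introduce dimensional constants. Concavity results of this type are known; see \cite{Ken,MP}. We include a proof by the envelope method of Alvarez, Lasry and Lions \cite{ALL}.

\begin{lem}\label{lem:zeta}
Let $\CD\subset\BR^n$ be bounded, open and convex. There is a concave function $\zeta\in C^\infty(\CD)\cap C(\overline\CD)$, positive in $\CD$ and zero on $\pl\CD$, such that
\begin{equation}\label{eq:zeta}
 |\bn\zeta|\leq1,\qquad -\zeta\,\bD\zeta=3\bigl(1-|\bn\zeta|^2\bigr).
\end{equation}
\end{lem}

\begin{proof}
The nonnegative solutions of $\bD v=6v^2$ with boundary values $j=1,2,\ldots$ increase with $j$. They are locally uniformly bounded by the estimate of Keller and Osserman \cite{Kel,Oss}. Their limit $v$ is a smooth solution that tends to $+\infty$ at $\pl\CD$.

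Let $\ell$ be the distance to a supporting hyperplane of $\CD$. For $\ep>0$, the function $(\ell+\ep)^{-2}$ solves the same equation, so it lies below $v$ by the maximum principle. Hence $\zeta=v^{-1/2}$ satisfies $0<\zeta\leq d$, where $d$ is the distance to $\pl\CD$. The equation for $v$ is equivalent to the equation in \eqref{eq:zeta}.

Let $\hat\zeta$ be the concave envelope of $\zeta$ on $\overline\CD$. Since $d$ is concave, $\zeta\leq\hat\zeta\leq d$. If the ray from $x\in\CD$ through $x'\in\CD$ meets $\pl\CD$ at $x''$, concavity gives
\[
 \frac{\hat\zeta(x)-\hat\zeta(x')}{|x-x'|}\leq\frac{\hat\zeta(x)}{|x-x''|}\leq1 .
\]
So $\hat\zeta$ is $1$-Lipschitz, and it remains to show that $\hat\zeta=\zeta$.

Otherwise, for some $\theta>1$, the function $\hat\zeta-\theta\zeta$ has a positive maximum at a point $x_*\in\CD$. Put $\xi=\bn\zeta(x_*)$. The Lipschitz bound gives $\theta|\xi|\leq1$. By Carath\'eodory's theorem, there is a finite convex combination $x_*=\sum t_ix_i$, with $t_i>0$ and $x_i\in\overline\CD$, such that
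\[
 b:=\sum t_i\zeta(x_i)=\hat\zeta(x_*)>\theta\zeta(x_*).
\]
These points maximize $\sum t_i\zeta(x_i)-\theta\zeta(\sum t_ix_i)$. Hence $\bn\zeta(x_i)=\theta\xi$ whenever $x_i\in\CD$. Moreover, the function
\[
 h\longmapsto\sum t_i\,\zeta\bigl(x_i+\zeta(x_i)h\bigr)-\theta\,\zeta(x_*+bh)
\]
has a local maximum at $h=0$. It is smooth there, because the terms with $x_i\in\pl\CD$ vanish identically. Taking its Laplacian, we obtain
\[
 -3b\bigl(1-\theta^2|\xi|^2\bigr)+\frac{3\theta b^2}{\zeta(x_*)}\bigl(1-|\xi|^2\bigr)\leq0 .
\]
This is impossible, since $|\xi|<1$, $\theta>1$ and $\theta b>\zeta(x_*)$.
\end{proof}

\section{A Dimension-Free Curvature Estimate}\label{sec:curvature}

\begin{assumption}
In Sections~\ref{sec:curvature}--\ref{sec:calibration}, $F$ satisfies the hypotheses of Theorem~\ref{thm:main}, and
\[
 \Sigma=\Gamma_F,\qquad L=\frac1{20},\qquad \kappa=1+L^2=\frac{401}{400},\qquad s=\frac L{\sqrt\kappa}=\frac1{\sqrt{401}} .
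\]
Functions on $\CD$ are also regarded as functions on $\CD\times\BR^m$ and on $\Sigma$. The symbols $\nabla$, $\Delta$, $\dv$ and $\vol$ refer to the induced metric $g$ of $\Sigma$.
\end{assumption}

The vertical part of a unit tangent vector has length at most $s$, and so does the horizontal part of a unit normal vector. Since $\Sigma$ is minimal, $\Delta u=g^{ij}\pl_i\pl_ju$ for a function $u$ on $\CD$. Also $\kappa^{-1}I\leq(g^{ij})\leq I$. Thus, for concave $u$,
\begin{equation}\label{eq:compare}
 \kappa^{-1}|\bn u|^2\leq|\nabla u|^2\leq|\bn u|^2,
 \qquad \bD u\leq\Delta u\leq\kappa^{-1}\bD u\leq0 .
\end{equation}

For a normal vector $\nu$, let $A_\nu=\langle\sdf,\nu\rangle$ be the shape operator. Write $A_\alpha$ for the shape operators of an orthonormal normal frame, and $e_k$ for an orthonormal tangent frame. For tensors, $|\cdot|$ is the Hilbert--Schmidt norm and $|\cdot|_\op$ is the operator norm.

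At $q\in\Sigma$, let $E$ be the positive semidefinite endomorphism of $\BR^{n+m}$ that preserves $T_q\Sigma$ and $N_q\Sigma$ and is given by
\[
 E=\sum_\alpha A_\alpha^2\ \text{ on }T_q\Sigma,
 \qquad
 \langle E\nu,\nu'\rangle=\langle A_\nu,A_{\nu'}\rangle\ \text{ on }N_q\Sigma .
\]
Set $a(q)=|E|_\op^{1/2}$, and let $P$ be the orthogonal projection onto $T\Sigma$. For a tangent vector $e$, the derivative $\pl_eP$ sends a tangent vector $v$ to $\sdf(e,v)$ and a normal vector $\nu$ to $A_\nu e$. Therefore
\begin{equation}\label{eq:a-controls}
 |A_\nu|\leq a|\nu|,\qquad|\pl_eP|_\op\leq a|e| .
\end{equation}

We estimate $a$ by Bernstein's method. For estimates of the full norm $|\sdf|$ under conditions on the Gauss map, see Xin and Yang \cite{XY}. Using $a$ in place of $|\sdf|$ avoids taking the trace of $E$.

Let $v$ be a unit vector at $q$ that is either tangent or normal. Extend it by parallel transport, in the tangent or normal bundle, along the geodesics from $q$. If $v$ is tangent, let $B=\sdf(\cdot,v)$ and let $\pi$ be the vertical projection. If $v$ is normal, let $B=A_v$ and let $\pi$ be the horizontal projection. In both cases put
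\[
 f=|B|^2=\langle Ev,v\rangle,\qquad h=|\pi v|^2\leq s^2 .
\]

\begin{lem}\label{lem:bochner}
At the point $q$,
\[
 \Delta f\geq2|\nabla B|^2-10a^2f,
 \qquad
 \Delta h\geq2(1-s^2)f-2s^2a^2 .
\]
\end{lem}

\begin{proof}
Simons' identity \cite{Sim} for a minimal submanifold of Euclidean space is
\[
 (\Delta A)_\alpha=-\sum_\beta\langle A_\alpha,A_\beta\rangle A_\beta-\sum_\beta\bigl[A_\beta,[A_\beta,A_\alpha]\bigr].
\]
The covariant derivative and the rough Laplacian of $v$ vanish at $q$. If $v$ is normal, we obtain
\[
 -\langle B,\Delta B\rangle=|Ev|^2+\sum_\beta\bigl|[A_\beta,A_v]\bigr|^2
 \leq a^2f+4\tr(A_vEA_v)\leq5a^2f .
\]
If $v$ is tangent, we obtain
\begin{align*}
 -\langle B,\Delta B\rangle
 &=\sum_{\alpha,\beta}\langle A_\alpha,A_\beta\rangle\langle A_\alpha v,A_\beta v\rangle
 +\sum_\alpha\langle EA_\alpha v,A_\alpha v\rangle+|Ev|^2\\
 &\quad-2\sum_{\alpha,\beta}\langle A_\beta A_\alpha v,A_\alpha A_\beta v\rangle .
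\end{align*}
The first sum pairs $E|_{N_q\Sigma}$ with a positive semidefinite matrix of trace $f$, so it is at most $a^2f$. The next two terms are also at most $a^2f$ each. By Cauchy--Schwarz, the last term is at most $2\sum|A_\beta A_\alpha v|^2=2\sum\langle EA_\alpha v,A_\alpha v\rangle\leq2a^2f$. This proves the first inequality.

Now regard $v$ as an $\BR^{n+m}$-valued function. At $q$, its derivative $\pl_kv$ is $\sdf(e_k,v)$ if $v$ is tangent, and $-A_ve_k$ if $v$ is normal. In both cases $\sum_k|\pl_kv|^2=f$ and $|\pi\pl_kv|^2\geq(1-s^2)|\pl_kv|^2$. The Codazzi equation and minimality give $\Delta v=-Ev$ at $q$. Since $Ev$ lies in the same bundle as $v$, we have $|\pi Ev|\leq sa^2$. Hence
\[
 \tfrac12\Delta h=\sum_k|\pi\pl_kv|^2-\langle\pi v,\pi Ev\rangle\geq(1-s^2)f-s^2a^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:curvature}
The inequality $\zeta a\leq2s$ holds on $\Sigma$.
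\end{prop}

\begin{proof}
Assume $0\in\CD$. For $0<\theta<1$, the function $\zeta_\theta(x)=\theta\zeta(x/\theta)$ has the properties in Lemma~\ref{lem:zeta} on $\theta\CD$, whose closure lies in $\CD$. Let $\mu(\theta)$ be the maximum of $\zeta_\theta^2a^2$ over $\theta\overline\CD$. Then $\mu$ is continuous and tends to zero as $\theta\to0$. It suffices to show that $\mu$ never equals $4s^2$, and then to let $\theta\to1$.

Suppose that $\mu(\theta)=4s^2$. Maximize
\[
 \Phi=\zeta_\theta^2f+\tfrac72h
\]
over all unit tangent and unit normal vectors over $\theta\overline\CD$. The maximum is at least $4s^2$. At a maximizing vector $v$ we therefore have $\zeta_\theta^2f\geq s^2/2$. In particular, its base point $q$ lies over $\theta\CD$. Extend $v$ as above.

By \eqref{eq:zeta} and \eqref{eq:compare},
\[
 \Delta\zeta_\theta^2-8|\nabla\zeta_\theta|^2=2\zeta_\theta\Delta\zeta_\theta-6|\nabla\zeta_\theta|^2\geq-6 .
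\]
Since $|\nabla f|\leq2\sqrt f\,|\nabla B|$, we also have
\[
 2\langle\nabla\zeta_\theta^2,\nabla f\rangle\geq-2\zeta_\theta^2|\nabla B|^2-8|\nabla\zeta_\theta|^2f .
\]
Lemma~\ref{lem:bochner} now gives $\Delta(\zeta_\theta^2f)\geq-(6+40s^2)f$ at $q$, and then
\[
 0\geq\zeta_\theta^2\Delta\Phi\geq(1-47s^2)\zeta_\theta^2f-7s^2\zeta_\theta^2a^2\geq\frac{s^2}2(1-103s^2).
\]
This contradicts $s^2=1/401$.
\end{proof}

\section{The Weighted Nearest-Point Retraction}\label{sec:retraction}

\subsection{A Determinant Inequality}

The case $H=0$ of the first inequality below follows from the determinant bound used by Lawlor \cite{Lawlor}.

\begin{lem}\label{lem:det}
Let $A$ be a symmetric matrix with $\tr A=0$ and $\ep:=|A|<1$, and let $H$ be symmetric and positive semidefinite. Then $M=I-A+H$ is positive definite, and
\[
 \det M\geq1-\ep^2+(1-\ep)\tr H,\qquad|M|_\op\leq\frac{\det M}{1-\ep}.
\]
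\end{lem}

\begin{proof}
Since $|\tr A^k|\leq\ep^k$ for $k\geq2$,
\[
 \det(I-A)=\exp\Bigl(-\sum_{k\geq2}\frac{\tr A^k}k\Bigr)\geq(1-\ep)e^\ep\geq1-\ep^2 .
\]
Put $H'=(I-A)^{-1/2}H(I-A)^{-1/2}\geq0$. Then $\tr H'\geq\tr H/(1+\ep)$, and
\[
 \det M\geq(1-\ep^2)(1+\tr H'),\qquad|M|_\op\leq(1+\ep)(1+\tr H').
\]
Both inequalities follow.
\end{proof}

\subsection{Foot Points}

Let $U=\zeta^{9/10}$, which is concave. We call $q\in\Sigma$ a \emph{foot} of $p\in\BR^{n+m}$ if $q$ is a critical point of $|p-\cdot|^2/U$ on $\Sigma$ and $|p-q|\leq5\zeta(q)$. For such a pair, set
\[
 \sigma=\frac{|p-q|^2}{U(q)},\qquad\tau=\frac{|p-q|}{\zeta(q)}\leq5,\qquad z=p-q+\frac\sigma2\bn U(q).
\]
The critical point equation is
\begin{equation}\label{eq:critical}
 P(p-q)=-\frac\sigma2\nabla U(q),
\end{equation}
and it says that $z$ is normal at $q$. Since $\bn U$ is horizontal, the vertical part $z_y$ of $z$ equals that of $p-q$. Hence $|z_y|\leq\tau\zeta(q)$ and $|z|\leq\sqrt\kappa\,\tau\zeta(q)$. By \eqref{eq:a-controls} and Proposition~\ref{prop:curvature},
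\begin{equation}\label{eq:Az}
 2s|z|\leq\frac\tau{10}\,\zeta(q),\qquad|A_z|\leq\frac\tau{10}\leq\frac12 .
\end{equation}

\begin{lem}\label{lem:foot}
If $q$ is a foot of $p$, then $q$ is the unique minimum point of $|p-\cdot|^2/U$ on $\Sigma$, and $p\notin\pl\Sigma$. In particular, each point has at most one foot.
\end{lem}

\begin{proof}
Write $q=(x,F(x))$ and $\zeta_0=\zeta(q)$. For a unit vector $e\in\BR^n$, let $\gamma(t)=(x+te,F(x+te))$ and $\varphi(t)=\langle z,\gamma(t)-q\rangle$, where $t\geq0$ and $x+te\in\CD$. By convexity of $\CD$, these curves cover $\Sigma$. Concavity of $U$ gives
\begin{equation}\label{eq:global}
 |p-\gamma(t)|^2-\sigma U(\gamma(t))\geq|\gamma(t)-q|^2-2\varphi(t)\geq t^2-2\varphi(t).
\end{equation}

We estimate $\varphi'$ in two ways. Since $\varphi'(0)=0$,
\[
 \varphi'(t)=\bigl\langle z_y,(\dd F_{x+te}-\dd F_x)e\bigr\rangle\leq2L\cdot5\zeta_0=\frac{\zeta_0}2 .
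\]
Thus $\varphi'(t)\leq t$ for $t\geq\zeta_0/2$. For $t\leq\zeta_0/2$, write instead $\varphi'(t)=\langle(P_{\gamma(t)}-P_q)z,\gamma'(t)\rangle$. We have $|\gamma'|\leq\sqrt\kappa$ and $\zeta(\gamma(t))\geq\zeta_0-t$. By \eqref{eq:a-controls}, Proposition~\ref{prop:curvature} and \eqref{eq:Az},
\[
 \varphi'(t)\leq\kappa|z|\int_0^t\frac{2s\,\dd t'}{\zeta_0-t'}
 \leq\frac{\kappa\zeta_0}2\log\frac1{1-t/\zeta_0}
 \leq(\kappa\log2)\,t\leq\frac34t .
\]

It follows that the left side of \eqref{eq:global} is at least $\frac14\min\{t,\zeta_0/2\}^2$. This proves the first assertion. If $p$ belonged to $\pl\Sigma$, that left side would tend to zero along the curve $\gamma$ ending at $p$, which is a contradiction.
\end{proof}

\subsection{The Jacobian}

The Hessian on $\Sigma$ of $\frac12(|p-\cdot|^2-\sigma U)$ at a foot $q$ is
\[
 M=I-A_z+H,\qquad H=-\frac\sigma2\,\bn^2U\big|_{T_q\Sigma}\geq0 .
\]
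It is positive definite by \eqref{eq:Az}, and the Hessian of $|p-\cdot|^2/U$ at $q$ is $2M/U$.

Let $\Omega$ be the set of points that have a foot with $\tau<5$, and let $\Pi(p)$ be that foot. By the implicit function theorem and Lemma~\ref{lem:foot}, $\Omega$ is open, and $\Pi$, $\sigma$ and $\tau^2$ are smooth on it. The set $\Omega$ contains $\Sigma=\{\tau=0\}$, on which $\Pi$ is the identity.

The foot relation is closed in $\BR^{n+m}\times\Sigma$. This has two consequences.
\begin{itemize}
\item[(P1)] The locally Lipschitz map $(\Pi,\tau):\Omega\to\Sigma\times(-\infty,5)$ is proper.
\item[(P2)] For $t<5$, the set $\{\tau\leq t\}\subset\Omega$ is closed in $\BR^{n+m}\setminus\pl\Sigma$.
\end{itemize}
For (P2), note that if the feet of a sequence approach $\pl\Sigma$, then so does the sequence, because $|p-q|\leq5\zeta(q)$.

\begin{prop}\label{prop:jacobian}
Let $p\in\Omega$, $q=\Pi(p)$ and $X\in T_q\Sigma$. At $p$,
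\[
 |\Pi^*\vol|\leq\Bigl(1+\frac{\tau^2}{100}\Bigr)^{-1},\qquad|\Pi^*(\iota_X\vol)|\leq2|X| .
\]
If $\tau\geq4$, then in addition
\begin{equation}\label{eq:far}
 \tau|\nabla\zeta(q)|\leq\frac{20}9,\qquad|\bn\zeta(q)|^2<\frac13,\qquad|\Pi^*\vol|\leq\frac17 .
\end{equation}
\end{prop}

\begin{proof}
Since $q$ is a critical point, $\dd\sigma(v)=2\langle p-q,v\rangle/U$ for $v\in\BR^{n+m}$. Differentiating \eqref{eq:critical} in the direction $v$ gives
\[
 M\,\dd\Pi(v)=Pv+\langle p-q,v\rangle\frac{\nabla U}U .
\]
If $p=q$, the right side is $Pv$. Otherwise, by \eqref{eq:critical}, it equals
\[
 P\Bigl(v-2\frac{\langle p-q,v\rangle}{|p-q|^2}(p-q)\Bigr).
\]
Thus $M\,\dd\Pi$ is an isometry of $\BR^{n+m}$ followed by $P$. Consequently
\[
 |\Pi^*\vol|=\frac1{\det M},\qquad|\Pi^*(\iota_X\vol)|=\frac{|MX|}{\det M}.
\]
By minimality $\tr A_z=0$. Lemma~\ref{lem:det} and \eqref{eq:Az} give $|M|_\op\leq2\det M$ and
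\[
 \det M\geq1-\frac{\tau^2}{100}+\frac12\tr H .
\]
From \eqref{eq:compare} and \eqref{eq:zeta},
\begin{equation}\label{eq:trH}
 \tr H=-\frac\sigma2\Delta U\geq\frac{9\tau^2}{20\kappa}\Bigl(3\bigl(1-|\bn\zeta|^2\bigr)+\frac1{10}|\bn\zeta|^2\Bigr).
\end{equation}
Since $9/(20\kappa)>0.44$, we have $\tr H\geq0.044\,\tau^2$. Hence $\det M\geq1+\tau^2/100$.

Suppose now that $\tau\geq4$. Equation \eqref{eq:critical} gives $\frac\sigma2|\nabla U|\leq|p-q|$, which is the inequality $\tau|\nabla\zeta|\leq\frac{20}9$. Therefore $|\bn\zeta|^2\leq\frac{25}{81}\kappa<\frac13$. Then \eqref{eq:trH} gives $\tr H\geq0.44\cdot16\cdot2>14$, so $\det M>7$.
\end{proof}

\section{The Calibration}\label{sec:calibration}

By Proposition~\ref{prop:jacobian}, $\Pi^*\vol$ calibrates $\Sigma$ in $\Omega$. To cut it off in the region $4<\tau<5$, we need a small primitive of $\vol$ along
\[
 K=\bigl\{q\in\Sigma:|\bn\zeta(q)|^2\leq\tfrac13\bigr\}.
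\]

\subsection{A Primitive of the Volume Form}

\begin{lem}\label{lem:X}
There is a smooth vector field $X$ on $\Sigma$ such that $|X|\leq\frac58\zeta|\nabla\zeta|$ everywhere and $\dv X=1$ on $K$.
\end{lem}

\begin{proof}
Let $Y=\frac58\zeta\nabla\zeta$. On $K$, \eqref{eq:zeta} and \eqref{eq:compare} give
\[
 -\dv Y=\frac58\bigl(-\zeta\Delta\zeta-|\nabla\zeta|^2\bigr)\geq\frac58\Bigl(\frac2\kappa-\frac13\Bigr)>1.03 .
\]
Choose a smooth function $c\geq1$ on $\Sigma$ that equals $-\dv Y$ on $K$. For $\delta>0$, the compact set $\{\zeta\geq\delta\}$ is forward invariant under the flow $\phi_t$ of $Y$. So the flow exists for all $t\geq0$, and we can define
\[
 \psi(q)=\int_0^\infty\exp\Bigl(-\int_0^tc(\phi_{t'}(q))\,\dd t'\Bigr)\dd t\in(0,1].
\]

We claim that $\psi$ is smooth. By concavity, $\nabla\zeta$ vanishes only on the set where $\zeta$ is maximal. Hence the flow carries $\{\zeta\geq\delta\}$ into any given neighborhood of that set after a uniform time, and keeps it there. On the maximum set, $\nabla Y=\frac58\zeta\,\bn^2\zeta|_{T\Sigma}\leq0$. Gronwall's inequality therefore gives $|\dd\phi_t|=O(e^{\ep t})$ for every $\ep>0$, uniformly on $\{\zeta\geq\delta\}$. Each higher derivative of $\phi_t$ solves the same linearized equation, with a forcing term that is polynomial in the lower derivatives. By induction and variation of constants, it is also $O(e^{\ep t})$ for every $\ep>0$. Since $c\geq1$, we may differentiate under the integral any number of times, which proves the claim.

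Differentiation along the flow gives $Y\psi=c\psi-1$. Thus $X=-\psi Y$ satisfies $\dv X=1-\psi(c+\dv Y)$, and this equals $1$ on $K$.
\end{proof}

\subsection{The Comass Estimate}

We now prove Theorem~\ref{thm:main}(1). Choose a smooth function $\chi:\BR\to[0,1]$ with $|\chi'|\leq1.1$ that equals $1$ near $(-\infty,4]$ and $0$ near $[5,\infty)$. Define
\begin{equation}\label{eq:omega}
 \omega=\chi(\tau)\,\Pi^*\vol+\chi'(\tau)\,\dd\tau\w\Pi^*(\iota_X\vol)\qquad\text{on }\Omega,
\end{equation}
and extend $\omega$ by zero. By (P2), it is smooth on $\BR^{n+m}\setminus\pl\Sigma$.

Near $\{\tau\leq4\}$ we have $\omega=\Pi^*\vol$, which is closed and restricts to the volume form of $\Sigma$. By Proposition~\ref{prop:jacobian}, its norm is one on $\Sigma$ and less than one off $\Sigma$.

On $\{\tau>4\}$, the map $\Pi$ takes values in $K$ by \eqref{eq:far}. There $\omega=\dd\bigl(\chi(\tau)\Pi^*\iota_X\vol\bigr)$, so $\omega$ is closed everywhere. To bound its norm in this region, write $\tau=\sigma^{1/2}(\zeta\circ\Pi)^{-11/20}$. Evaluating $\zeta$ and $X$ at $q=\Pi(p)$, we find
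\[
 \dd\tau\w\Pi^*(\iota_X\vol)
 =\frac\tau{2\sigma}\,\dd\sigma\w\Pi^*(\iota_X\vol)
 -\frac{11}{20}\,\frac{\tau\langle\nabla\zeta,X\rangle}\zeta\,\Pi^*\vol .
\]
Here $\tau|\dd\sigma|/(2\sigma)=1/\zeta$. By Lemma~\ref{lem:X} and \eqref{eq:far}, $|X|/\zeta\leq\frac58\cdot\frac59=\frac{25}{72}$. Proposition~\ref{prop:jacobian} then gives
\[
 |\dd\tau\w\Pi^*(\iota_X\vol)|\leq\frac{25}{72}\Bigl(2+\frac{11}{20}\cdot\frac{20}9\cdot\frac17\Bigr)<0.76 .
\]
Hence $|\omega|\leq\frac17+1.1\cdot0.76<1$ on $\{\tau>4\}$. The comass is at most the Euclidean norm, so part (1) is proved.

\subsection{Comparison with Currents}

The $\delta$-neighborhood of $\pl\Sigma$ has volume $O(\delta^{m+1})=o(\delta)$, and $\omega$ is bounded. Cutting off near $\pl\Sigma$ shows that $\dd\omega=0$ on all of $\BR^{n+m}$ in the sense of distributions. The mollifications $\omega_\delta$ are therefore exact. They have norm at most one and converge to $\omega$ at every point outside $\pl\Sigma$.

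Let $T$ be a compactly supported normal current with the same boundary as $\Sigma$. Then $T(\omega_\delta)=\int_\Sigma\omega_\delta$. The measure $\|T\|$ vanishes on $\mathcal H^n$-null sets \cite[4.1.21]{Fed}, and in particular on $\pl\Sigma$. By dominated convergence,
\[
 \mathcal H^n(\Sigma)=\int\langle\omega,\vec T\rangle\,\dd\|T\|\leq\mathbf M(T).
\]
If equality holds, then $\|T\|$ is concentrated on $\Sigma$, because $|\omega|<1$ elsewhere. So $T-\Sigma$ is a cycle supported in $\overline\Sigma$. Its projection to $\BR^n$ is a compactly supported $n$-cycle, and hence is zero. The projection is bi-Lipschitz on $\overline\Sigma$, so $T=\Sigma$.

\subsection{Comparison Modulo Two}

Let $T$ be a compactly supported rectifiable chain modulo two with the same boundary as $\Sigma$; see \cite[4.2.26]{Fed}. We identify $T$ with its underlying rectifiable set. The cone $Z$ over $T+\Sigma$ satisfies $\pl Z=T+\Sigma$ modulo two.

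By (P1), we can push the restriction of $Z$ to $\Omega$ forward by $\Xi=(\Pi,\tau)$. The result is a chain modulo two of top dimension in $\Sigma\times(-\infty,5)$. It is thus a set $W\subset\Xi(\Omega)$, which has locally finite perimeter because
\[
 \pl W=\Xi_\#(T\cap\Omega)+\Sigma\times\{0\}\quad\text{modulo two}.
\]
Up to null sets, the reduced boundary $\pl^*W$ consists of $(\Sigma\setminus T)\times\{0\}$ and a subset of $\Xi((T\cap\Omega)\setminus\Sigma)$. On the first part the outer normal is $-\pl_t$, since $W\subset\{t\geq0\}$.

By \eqref{eq:omega}, $\omega=\Xi^*\bar\omega$, where $\bar\omega=\chi(t)\vol+\chi'(t)\,\dd t\w\iota_X\vol$. We have $\dd\bar\omega=0$ on $\Xi(\Omega)$. Let $\varphi:\BR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\varphi_j=\varphi(j\zeta)$. The Gauss--Green theorem gives
\[
 \int_{\pl^*W}\varphi_j\bar\omega=\int_W\chi'(t)\,\dd\varphi_j\w\dd t\w\iota_X\vol .
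\]
Since $|X|\leq\zeta$, the integrand on the right is bounded independently of $j$. It is supported where $\zeta\leq2/j$, so the right side tends to zero. Applying the area formula on the left, we conclude that
\[
 \mathcal H^n(\Sigma\setminus T)\leq\int_{T\setminus\Sigma}|\omega|\,\dd\mathcal H^n\leq\mathcal H^n(T\setminus\Sigma).
\]
Thus $\mathcal H^n(\Sigma)\leq\mathcal H^n(T)$. Equality forces $T\setminus\Sigma$, and then $\Sigma\setminus T$, to be null. This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
Convexity cannot be omitted, even in codimension one. The graph of $\operatorname{arccosh}|x|$ over $\{21<|x|<R\}\subset\BR^2$ is minimal and has slope less than $\frac1{20}$. Its area is $\pi R^2+\pi\log R+O(1)$. For large $R$, this exceeds the area of the two discs with the same boundary.
\end{rmk}

\section{Vertically Invariant Calibrations}\label{sec:invariant}

Chen and Lien prove the necessity of \eqref{eq:S} by evaluating $\Theta(F)$ on the graph of $-\dd F$. For a general invariant form, this pointwise test does not apply. We construct examples on which it applies after integration.

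Let $\CA(B)=\sqrt{\det(I+B^TB)}$. The minimal graph system is $\CM(F)=0$, where $\CM(F)$ is the Euclidean divergence of $\CA'(\dd F)$.

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
\emph{Step 1: the minimal graph.} On the torus $\BR^n/(2\pi\mathbb Z)^n$, consider
\[
 F_0(x)=(\ld_1e^{ix_1},\ldots,\ld_ne^{ix_n})\in\mathbb C^n=\BR^{2n}.
\]
Its singular values are $\ld_1,\ldots,\ld_n$ at every point. Its induced metric is constant, so the $j$-th component of $G=\CM(F_0)$ is a constant multiple of $e^{ix_j}$.

By Schauder theory, $\bD^{-1}\CM$ is a smooth map from the space of $C^{1,1/2}$ maps of mean zero to itself. The integrand $\CA$ satisfies the strict Legendre--Hadamard condition. Hence the derivatives of $\bD^{-1}\CM$ at $tF_0$, $t\in\BR$, form a real-analytic family of Fredholm operators. At $t=0$ the derivative is the identity. By the analytic Fredholm theorem, it is invertible for all $t$ outside a discrete set. Replacing $\ld$ by $t\ld$ with $t$ close to $1$, we may assume that it is invertible at $F_0$.

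Fix $0<\delta<1$ and a positive integer $R$, to be chosen below. Let $b$ be a smooth function on the torus with mean one, supported in the ball of radius $\delta$ about $(\pi,\ldots,\pi)$. For integers $N\geq2$, the maps $G_N(x)=b(Nx)G(x)$ have mean zero, since the frequencies of $b(N\cdot)$ lie in $N\mathbb Z^n$. They converge weakly to $G$ in $L^p$ for every finite $p$. The embedding $W^{2,p}\subset C^{1,1/2}$ is compact for $p>2n$, so $\bD^{-1}G_N\to\bD^{-1}G$ in $C^{1,1/2}$.

For large $N$, the inverse function theorem gives periodic maps $F_N$ with $\CM(F_N)=G_N$, and $F_N\to F_0$ in $C^{1,1/2}$. They are smooth by elliptic regularity. Let $\CD$ be the cube $(-4\pi R,4\pi R)^n$ with the closed balls of radius $\delta/N$ about the points of $N^{-1}(\pi+2\pi\mathbb Z)^n$ removed. It is connected, since $\CS(\ld)>1$ forces $n\geq2$. The map $F=F_N|_\CD$ has minimal graph. We take $N$ so large that the singular values of $\dd F$ are as required, that $\|F-F_0\|_{C^1}\leq1$, and that
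\[
 2\bigl(\CS(\dd F)-1\bigr)\geq\CS(\ld)-1\quad\text{on }\CD .
\]

\emph{Step 2: the obstruction.} Suppose that a smooth vertically invariant calibration $\omega$ calibrates $\Gamma_F$. Write $\omega=\sum_I\dd y_I\w\eta_I$, where the $\eta_I$ are forms on $\CD$. Each $\eta_I$ is closed and has coefficients bounded by one. The pullback of $\omega$ by $x\mapsto(x,tF(x))$ is $Q(x,t)\,\dd x_1\w\cdots\w\dd x_n$, where
\[
 Q(x,t)=\sum_{\ell=0}^nQ_\ell(x)t^\ell,\qquad
 Q_\ell\,\dd x_1\w\cdots\w\dd x_n=\sum_{|I|=\ell}\dd F_I\w\eta_I .
\]
The comass bound gives $|Q(x,t)|\leq\CA(t\,\dd F)$, and $Q(x,1)=\CA(\dd F)$. So $Q(x,t)$ and $\CA(t\,\dd F)$ have the same derivative at $t=1$, namely $\CA(\dd F)\,\CS(\dd F)$. It follows that
\begin{equation}\label{eq:obstruction}
\begin{aligned}
 \sum_{\ell=2}^n\bigl((-1)^\ell-1+2\ell\bigr)Q_\ell(x)
 &=Q(x,-1)-Q(x,1)+2\,\pl_tQ(x,1)\\
 &\geq2\CA(\dd F)\bigl(\CS(\dd F)-1\bigr)\geq\CS(\ld)-1 .
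\end{aligned}
\end{equation}

We integrate this over the set $\CD'$ obtained from $(-2\pi R,2\pi R)^n$ by removing the balls with the same centers and radius $2\delta/N$. Its closure lies in $\CD$, and its volume is at least $R^n$. For $|I|\geq2$, write $\dd F_I=\dd F_\alpha\w\dd F_J$. Then
\[
 \int_{\CD'}\dd F_I\w\eta_I=\int_{\pl\CD'}F_\alpha\,\dd F_J\w\eta_I .
\]
The form $\dd F_J\w\eta_I$ is exact, because $J$ is not empty. On each small sphere we may therefore subtract a constant from $F_\alpha$, so that sphere contributes $O((\delta/N)^n)$. There are $(2RN)^n$ spheres, and the faces of the cube contribute $O(R^{n-1})$. Hence \eqref{eq:obstruction} yields
\[
 \CS(\ld)-1\leq C\bigl(\delta^n+R^{-1}\bigr),
\]
where $C$ depends only on $n$ and $\ld$. This is false if $\delta$ is chosen small and $R$ large.
\end{proof}

We end with graphs that satisfy the hypotheses of Theorem~\ref{thm:main}, have $\CS$ as large as we wish, and admit no vertically invariant calibration.

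\begin{ex}\label{ex:box}
Let $n=k+1$, and for $(x,t)\in\BR^k\times\BR$ consider
\[
 F(x,t)=\bigl(\rho(t)e^{ix_1},\ldots,\rho(t)e^{ix_k},u(t)\bigr)\in\mathbb C^k\times\BR .
\]
With $V=(1+k\rho'^2+u'^2)^{1/2}$ and $J=(1+\rho^2)^{k/2}$, the minimal graph system becomes
\[
 \Bigl(\frac{J\rho'}V\Bigr)'=\frac{JV\rho}{1+\rho^2},\qquad\Bigl(\frac{Ju'}V\Bigr)'=0 .
\]
Solve it near $t=0$ with $\rho(0)=u'(0)=\ld:=\frac1{25}$ and $\rho'(0)=u(0)=0$. At $t=0$ all $n$ singular values equal $\ld$, so $\CS=n/626$. For small $t_0>0$ and every $R$, Theorem~\ref{thm:main} applies on the box $(-2R,2R)^k\times(-t_0,t_0)$.

Suppose that a smooth vertically invariant calibration $\omega$ calibrates this graph. Let $\eta$ be the contraction of $\omega$ with the last coordinate vector of the target. It has comass at most one, and it is closed by Cartan's formula.

Let $e_1,\ldots,e_k$ be an orthonormal frame of the slice $\{t=0\}$ of the graph. Since the tangent plane of the graph maximizes $\omega$, we have $\omega(\nu,e_1,\ldots,e_k)=0$ for every vector $\nu$ normal to the graph. Hence, for a suitable orientation of the slice, $\eta(e_1,\ldots,e_k)=\ld/\sqrt{1+\ld^2}$.

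Now deform the part of the slice over $[-R,R]^k$ linearly to the flat cube. The deformation of its boundary sweeps out area $O(R^{k-1})$. Stokes' theorem gives
\[
 \ld(1+\ld^2)^{(k-1)/2}(2R)^k\leq(2R)^k+O(R^{k-1}).
\]
This fails if first $k$ and then $R$ are chosen large.
\end{ex}

\end{document}
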